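# Phonons of zero width in amorphous solids with arbitrary local disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The acoustic excitations of amorphous ice are unusually narrow, and this has been read as a sign of low local disorder. We determine, in the harmonic approximation, what the structure of a glass imposes on such lines. Every monatomic amorphous structure carries stable force constants for which the dynamic structure factor has lines of exactly zero width, with any prescribed isotropic dispersion. Starting from an arbitrarily small momentum transfer, the longitudinal and transverse lines can extend to $K_L$ and $K_T$ whenever $K_L^3+2K_T^3<3k_D^3$, where $k_D$ is the Debye wave number. This limit cannot be exceeded. The attainable weight of the lines is bounded on both sides by one integral of the static structure factor. A narrow line is therefore not, by itself, evidence of local order.

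---

Sound in a glass ceases to propagate when its wavelength approaches the distance between atoms. Inelastic X-ray scattering (IXS) showed that, in most glasses, the width of the acoustic excitation reaches its frequency well before the first diffraction peak $Q_M$ [1]. Schober *et al.* [2] found an exception. In low-density (LDA) and high-density (HDA) amorphous ice the longitudinal branch stays sharp up to 8 and 5 nm$^{-1}$, respectively. They concluded that the decay channels opened by topological disorder are nearly absent, and inferred a high degree of local order. Later work on HDA drew the same inference [3], and sound of atomic wavelength has also been seen in amorphous silicon [4]. These measurements leave open how narrow a line can be without periodicity, how far it can extend, and what it proves about the structure.

Theories of damping in glasses calculate a finite width for given interactions [5]. Scattering can be suppressed by designing the structure. In stealthy hyperuniform media, whose structure factor vanishes on a ball, it is removed at low orders [6], although a higher-order attenuation can survive [7]. Extended waves have also been obtained with specially tuned disorder on lattices and in supersymmetric potentials [8]. We know of no earlier result giving undamped phonons on an arbitrary amorphous structure.

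In this letter the three questions are answered for harmonic solids. The width can be exactly zero on every structure, the range is limited by a mode count, and the weight is controlled by the pair correlations. The construction combines Landau's count of band-limited functions [9] with Löwdin's orthogonalization [10]. Related existence theorems for localized frames on lattices and repetitive point sets have been proved by operator algebras [11]. Our treatment of plane waves follows the fibration of random operators in Ref. [12].

We consider unit masses, called atoms, at the points $x$ of a stationary ergodic set in $\mathbb R^3$, with density $\rho$ and minimum distance $a>0$. *Amorphous* means that the static structure factor $S(q)$, without its forward peak, is a bounded function. Nothing is assumed about coordination, angles or rings. Let $\rho_-\le\rho$ be the limit, for growing side, of the lowest density found in any cube.

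The dynamical matrix $D\ge0$ is real and symmetric, annihilates rigid motions, and is stationary and ergodic jointly with the atoms. An operator is *summable* if the norms of its blocks between unit cubes have uniformly bounded row and column sums. It is *short-ranged* if these norms decay uniformly faster than any power of the distance.

Displacements carry the scalar product $\rho^{-1}\sum_x$, and continuum vector fields that of $L^2$. A matrix function $f(Q)$ also denotes the Fourier multiplier with kernel $\check f$. A *wave* is $e^{iQ\cdot r}$ times a stationary field, and its squared norm is its mean square per atom or per volume. Summable stationary operators act on waves, compatibly with products and adjoints. Their norm on waves does not exceed their ordinary norm, as is seen by cutting a wave off outside a large ball.

For a plane wave $e=n\,e^{iQ\cdot r}$, with $n$ a complex unit vector, let $\phi$ be its restriction to the atoms. Let $\mu_e$ be the spectral measure of $D$ in the state $\phi$, in the variable $\lambda=\omega^2$. For $n\parallel Q$ this is the one-phonon IXS spectrum, up to the usual kinematic and thermal factors.

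Finally, $\|G\|_2^2$ denotes the trace per unit volume of $G^*G$. It obeys $\|G^*\|_2=\|G\|_2$ and $\|G'G\|_2\le\|G'\|\,\|G\|_2$ [13]. If $G$ acts on continuum fields, Parseval's formula gives

$$\|G\|_2^2=\int\frac{d^3Q}{(2\pi)^3}\sum_n\|Ge\|^2 ,\tag{1}$$

where $n$ runs over an orthonormal basis.

We now prescribe windows $0<k_\alpha\le|Q|\le K_\alpha$ for the longitudinal and transverse branches, $\alpha=L,T$. One window may be empty. We also prescribe smooth positive dispersions $\Omega_\alpha(|Q|)$ on them. Let $\Theta(Q)$ project on the polarizations whose window contains $Q$. Let $H(Q)$ equal $\Omega_\alpha^2$ on the polarizations of branch $\alpha$. It is extended smoothly so that $H\ge h_0>0$ and $H$ is a constant scalar near $0$ and near infinity. The number of prescribed phonons per atom is

$$\nu=\frac{K_L^3-k_L^3+2(K_T^3-k_T^3)}{k_D^3},\qquad k_D^3=6\pi^2\rho .\tag{2}$$

For a longitudinal or transverse $e$ in its window, with prescribed frequency $\Omega$, put

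$$Z(e)=\mu_e(\{\Omega^2\}),\qquad s(e)=\frac1\rho\int\frac{d^3Q'}{(2\pi)^3}\,S(Q'-Q)\,|\Theta(Q')n|^2 .\tag{3}$$

Thus $Z$ is the weight of a line of zero width, and $s$ depends only on the structure. A bar denotes the average over the windows and their polarizations. The rms width $\sigma$ of the spectrum, and the distance $\delta$ per phonon between two sets of force constants, are defined by

$$\sigma^2=\overline{\int(\lambda-\Omega^2)^2\,d\mu_e},\qquad \delta^2=\frac{\|D'-D\|_2^2}{\nu\rho}.$$

We write $\lambda_*=\max(\|D\|,\|H\|)$.

**Theorem 1.** *Take any amorphous solid with short-ranged $D$, any windows with $\nu<3$, and any $\varepsilon>0$. On the same atoms there is a summable dynamical matrix $D'$ with the following properties.*

*i) It annihilates rigid motions, and $D'\ge cD$ with $c=\frac12\min(1,h_0/\|D\|)$.*

*ii) For every $e$ in the windows, its spectrum has a line of zero width at the prescribed frequency, with weight*

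$$Z(e)\ge\frac1{1+s(e)}-\varepsilon .\tag{4}$$

*iii) Its distance from $D$ satisfies*

$$\sigma-\lambda_*\sqrt{\bar s}-\varepsilon\;\le\;\delta\;\le\;2\big(\sigma+\lambda_*\sqrt{\bar s}\big)+\varepsilon ,\tag{5}$$

*where $\sigma$ is the width in the original solid.*

*iv) If $\nu<3\rho_-/\rho$, then $D'$ can be taken short-ranged.*

The construction uses independent auxiliary randomness through a covariant rule. It preserves ergodicity, and also mixing and isotropy when the original solid has them. No hidden lattice is introduced. The second result shows that the restrictions in Theorem 1 are real.

**Theorem 2.** *Let $D$ be summable. Suppose that the level sets of each $\Omega_\alpha$ in its window have measure zero, and that $\Omega_L\ne\Omega_T$ almost everywhere where the windows overlap. If $Z(e)>0$ for every $e$ in the windows, then*

$$\nu\le3,\qquad 1-\bar Z\ge\frac{\bar s}{2(1+\Lambda)^2}.\tag{6}$$

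*Here $\Lambda$ is the norm of the map that applies $\Theta$ to a continuum field and evaluates the result on the atoms. It is bounded in terms of $a$, $\rho$ and $\max K_\alpha$.*

*Proof of Theorem 1.* We construct a well-localized map $V$ that sends continuum waves isometrically to atomic displacements, and then make their images normal modes.

Choose smooth multipliers $b$ and $\chi$, each acting on the two branches by functions of $|Q|$ with values in $[0,1]$. Choose also a projector $\Theta_1$ on slightly larger windows that still exclude the origin, with

$$b\Theta=\Theta,\qquad \chi b=b,\qquad \Theta_1\chi=\chi .$$

All these multipliers have real kernels. Take the margins so thin that the count (2) for $\Theta_1$ is $\nu_1<3$. Fix $\rho_1$ with $\nu_1\rho<3\rho_1<3\rho$. In case iv) we may also require $\rho_1<\rho_-$.

Let $E$ apply $\chi$ and evaluate on the atoms. The hard core and the decay of $\check\chi$ make $E$ bounded and summable. For $e$ in the windows, $Ee=\phi$.

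Independently of the solid, take a saturated random sequential packing of spheres of diameter $\ell$ [14]. Its Voronoi cells $C$ are convex, contain a ball of radius $\ell/2$, and lie in a ball of radius $\ell$. In each cell, let $A_C$ project on the eigenvectors of $N_C=1_C\Theta_11_C$ whose eigenvalue exceeds a small number $\kappa$. Put $A=\bigoplus_CA_C$.

The rank of $A_C$ is estimated as in Ref. [9]. One has $\operatorname{tr}N_C=\nu_1\rho|C|$ and

$$\operatorname{tr}(N_C-N_C^2)=\int_Cdr\int_{\mathbb R^3\setminus C}dr'\,\operatorname{tr}\check\Theta_1(r-r')^2=o(\ell^3),$$

uniformly in $C$, because $\check\Theta_1$ is square integrable. An eigenvalue $t\in(\kappa,1]$ obeys $1\le t+t(1-t)/\kappa$. At fixed $\kappa$, therefore,

$$\operatorname{rank}A_C\le\nu_1\rho|C|+o(\ell^3).\tag{7}$$

The retained functions reproduce every field in the band. By definition $\|(1-A_C)1_C\Theta_1\|\le\sqrt\kappa$, and the same bound holds with $\chi$ in place of $\Theta_1$. Cutting the kernel $\check\chi$ at distance $\ell$ changes $\chi$ by at most $t_\ell=\int_{|r|>\ell}\|\check\chi\|$ in norm. On $C$, the cut operator sees only a ball of radius $2\ell$ about the centre of the cell. No point lies in more than $5^3$ of these balls. Summing squares over the cells gives

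$$\|(1-A)\chi\|\le\theta:=12(\sqrt\kappa+t_\ell)+t_\ell .\tag{8}$$

Below, $o(1)$ means a quantity that vanishes, uniformly in $e$, when first $\ell\to\infty$ and then $\kappa\to0$. In particular $\theta=o(1)$, and we assume $\theta\le\frac12$.

We next place these functions on the atoms. Call a cell *good* if it contains at least $\rho_1|C|$ atoms. The variance of the number of atoms is at most $\rho|C|\sup S$, so a cell is bad with probability $O(\ell^{-3})$. In case iv), all cells are good for large $\ell$.

Let $F_C$ project on the affine displacements of the atoms in $C$. It has rank at most 12. In a good cell put

$$M_C=(1-F_C)\,1_CEA_C=U_C|M_C| .$$

By (7), the range of $1-F_C$ exceeds that of $A_C$ in dimension by at least a constant times $\ell^3$. The polar factor $U_C$ can thus be completed to a real isometry from the whole range of $A_C$ into that of $1-F_C$. Set $M_C=0$ in bad cells, and $M=\bigoplus_CM_C$.

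The functions of the bad cells are accommodated by a matching, in the manner of Ref. [15]. Choose real orthonormal bases of the range of $A_C$ in each bad cell ("guests"), and of the unused part of the range of $1-F_C$ in each good cell ("places"). These bases and the completions of $U_C$ are drawn uniformly at random. Guests have density $O(\ell^{-3})$, while the density of places is bounded below.

In round $j=1,2,\dots$, inspect the guest–place pairs at distance at most $j$ in random order, and match those whose members are both free. After all rounds, a free guest and a free place cannot both remain. Matched guests and matched places have equal densities, so free places do remain. Hence every guest is matched.

Let $J$ act as $U_CA_C$ on good cells, send each guest to its place, and vanish on the range of $1-A$. Each cell communicates with a bounded number of others, so $J$ is summable. By construction,

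$$J^*J=A,\qquad J^*M=|M|,\qquad J^*u=0\quad\text{for affine }u.\tag{9}$$

In case iv), $J$ acts within the cells.

On the windows, $J\chi$ is only approximately isometric. The following correction makes it exact. Put $\Delta=\chi(1-A)\chi$ and $\Gamma=\chi A\chi=\chi^2-\Delta$, so that $\|\Delta\|\le\theta^2$ and $\|\Gamma\|\le1$. Consider the equation

$$X=\tfrac12\,(\Delta+X\Delta+\Delta X-X\Gamma X).\tag{10}$$

Its right side maps the real symmetric operators with $\|X\|\le\theta^2$ into themselves. Its Lipschitz constant there is at most $2\theta^2\le\frac12$. There is thus a unique solution in this ball.

This solution is short-ranged. Conjugation by $e^{it\cdot r}$ turns $\chi(Q)$ into $\chi(Q-t)$, and acts on $A$ inside cells of bounded diameter. Both results are smooth in $t$ in operator norm, with deterministic bounds on all derivatives. The fixed point of a uniform contraction inherits this smoothness. All repeated commutators of $X$ with $r$ are therefore bounded, so the blocks of $X$ decay faster than any power.

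Now define

$$V=J\chi(1+X),\qquad Y=1-\chi^2 .$$

Expanding $V^*V=(1+X)\Gamma(1+X)$ and using (10), one finds

$$V^*V=1-Y-XY-YX.\tag{11}$$

Since $Yb=0$, the map $V$ is an exact isometry on the support of $b$. Moreover, $bV^*Ve=be$ whenever $\chi e=e$.

The new dynamical matrix is

$$D'=(1-\Pi)D(1-\Pi)+V\,b(2-b)H\,V^*,\qquad \Pi=VbV^*.\tag{12}$$

It is real, nonnegative and summable, and it is short-ranged in case iv). By (9), $V^*$ annihilates rigid motions cell by cell, so $D'$ annihilates them too. For any displacement $u$,

$$\|\Pi u\|^2=\langle V^*u,b^2V^*u\rangle\le h_0^{-1}\langle V^*u,b(2-b)HV^*u\rangle ,$$

$$\langle u,Du\rangle\le2\langle(1-\Pi)u,D(1-\Pi)u\rangle+2\|D\|\,\|\Pi u\|^2 .$$

Together these give $D'\ge cD$, which completes i) and iv). For $e$ in the windows, (11) gives $\Pi Ve=Ve$, and hence

$$D'Ve=\Omega^2\,Ve,\qquad\|Ve\|=1.\tag{13}$$

The wave $Ve$ is an exact Bloch mode of the amorphous solid, and $Z(e)\ge|\langle\phi,Ve\rangle|^2$.

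To estimate this overlap we compare $M$ with $E$. They differ through four terms, each of norm $o(1)$.

1. The wave $(1-A)e$ has norm at most $\theta$, by (8).
2. The part of $\phi$ in bad cells has mean square $O(\ell^{-3})$.
3. The parts of $Ee$ and $E^*\phi$ that connect different cells decay faster than any power of the distance to the cell boundary. Their mean squares are $O(1/\ell)$.
4. The projection of $\phi$ on the affine displacements of good cells has mean square $O(\ell^{-2})$.

For the last claim, take the four functions $m=1$ and $m=(r-r_C)_i/\ell$, where $r_C$ is the centre of the cell. A slab of thickness $\eta\ell$ contains $O(\eta\ell^3+\ell^2)$ atoms of the cell. For small $\eta$ this is less than half the atoms of a good cell. The Gram matrix of the four functions is therefore at least a constant times $\ell^3$. The sum $\sum_{x\in C}m(x)e^{iQ\cdot x}$ has mean $O(\ell^2/|Q|)$, by the divergence theorem, and variance $O(\ell^3)$, because $S$ is bounded. The expected sum of squares of the projection is thus $O(\ell)$ per cell, as claimed.

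The part of $E$ acting within cells has norm at most $\|E\|$, which does not depend on $\ell$ or $\kappa$. The four estimates therefore give

$$\|Me-\phi\|=o(1),\qquad \|M^*Me\|\le\|E^*\phi\|+o(1).$$

The field $E^*\phi=\rho^{-1}\sum_x\check\chi(r-x)\,n\,e^{iQ\cdot x}$ has mean $e$. By the definition of $S$, its variance is the integral $s_\chi$ obtained from (3) on replacing $\Theta$ by $\chi$. So $\|E^*\phi\|^2=1+s_\chi$.

Use now (9), the bound $\|X\|\le\theta^2$, and Hölder's inequality $\langle t^2\rangle^3\le\langle t\rangle^2\langle t^4\rangle$ for the spectral measure of $|M|$ in the state $e$:

$$\operatorname{Re}\langle\phi,Ve\rangle=\langle e,|M|e\rangle+o(1)\ge\frac{\|Me\|^3}{\|M^*Me\|}-o(1)\ge\frac1{\sqrt{1+s_\chi}}-o(1).\tag{14}$$

Since $S$ is bounded, $s_\chi\to s$ uniformly as the margins shrink. Choosing the margins, then $\kappa$, then $\ell$ proves ii).

For iii), put $R=DV-VH$. Equations (11) and (12) give

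$$D'-D=-(1-\Pi)RbV^*-VbR^*,\qquad R\Theta=(D-D')V\Theta .$$

As $0\le\Pi\le1$ and $V$ is isometric on the support of $b$, it follows that

$$\|R\Theta\|_2\le\|D'-D\|_2\le2\|Rb\|_2 .$$

In the margin of $b$ one has $\|Re\|\le\lambda_*$, so a thin margin contributes arbitrarily little to (1). In the windows, $Re=(D-\Omega^2)Ve$ differs from $(D-\Omega^2)\phi$ by at most $\lambda_*\|Ve-\phi\|$. By (14), $\|Ve-\phi\|^2\le s_\chi+o(1)$. Equation (1) and the triangle inequality now give (5). ∎

The same proof gives a statement about forces of strictly finite range. Let $D$ have finite range, assume case iv), and choose $b=\beta^2$ with $\beta$ smooth. Then

$$D'=(1-PP^*)D(1-PP^*)+PhP^*,\qquad P=V\beta,\quad h=(2-b)H\ge h_0 .$$

Discard the blocks of $P$ between cells more than $r_0$ apart, and cut the kernel of $h$ at $r_0$. For large $r_0$, the proof of i) still applies with a smaller $c$. The matrix $D'$ changes in norm by less than any power of $1/r_0$. By (13) and Chebyshev's inequality, the weight (4), up to a vanishing error, then lies in an interval narrower than any power of $1/r_0$.

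*Proof of Theorem 2.* We show that lines of zero width always come from an isometry like $V$. Let $E$ now denote evaluation on the atoms after $\Theta$. Its norm $\Lambda$ is bounded as stated, because $\Theta=\chi\Theta$ for a smooth cutoff $\chi$. Consider

$$W_\tau=\frac1\tau\int_0^\tau e^{itD}Ee^{-itH}\,dt,\qquad \|W_\tau\|\le\Lambda .$$

By the spectral theorem, $W_\tau e$ tends to the projection of $\phi$ on the eigenvalue $\Omega^2$. By (1) and dominated convergence, $W_\tau$ converges in $\|\cdot\|_2$ to a bounded stationary operator $W$. It satisfies

$$DW=WH,\qquad W=W\Theta,\qquad \|We\|^2=Z(e).$$

Consequently $G=W^*W=\Theta G\Theta$ commutes with $H$.

For almost every $Q$ in the window of branch $\alpha$, write $Ge=e^{iQ\cdot r}g(r)$ with $g$ stationary. Commutation with $H$ allows $g$ to contain a wave vector $k$, in branch $\alpha'$, only if $Q+k$ lies in the window of $\alpha'$ and

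$$\Omega_{\alpha'}(|Q+k|)=\Omega_\alpha(|Q|).\tag{15}$$

For fixed $k\ne0$, the set of $Q$ satisfying (15) has measure zero. To see this, use $|Q|$, $|Q+k|$ and the azimuth about $k$ as coordinates, and apply the hypothesis on level sets.

The space of stationary fields is separable, so their spectral measures are all absolutely continuous with respect to one finite measure in $k$. Fubini's theorem for this measure shows that, for almost every $Q$, the field $g$ contains only $k=0$. By ergodicity it is a deterministic constant. Since $\Omega_L\ne\Omega_T$, it belongs to branch $\alpha$.

Thus $G$ is a Fourier multiplier with $n^*G(Q)n=Z(e)$. By hypothesis it is positive definite on the range of $\Theta(Q)$. The polar factor $V=WG^{-1/2}$ therefore obeys $V^*V=\Theta$ and $DV=VH$. Since $VV^*$ is a projector on atomic displacements,

$$\nu\rho=\|V\|_2^2=\|V^*\|_2^2\le3\rho .$$

For the weight, choose polarizations that diagonalize $G(Q)$. Then $\langle\phi,Ve\rangle=\sqrt{Z(e)}$, and (1) gives

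$$\|E-V\|_2^2=2\nu\rho\;\overline{(1-\sqrt Z)}\le2\nu\rho\,(1-\bar Z).$$

The variance calculation preceding (14) gives $\|E^*E-\Theta\|_2^2=\nu\rho\,\bar s$. Finally,

$$E^*E-\Theta=E^*(E-V)+(E-V)^*V ,$$

and the norm $\|\cdot\|_2$ of the right side is at most $(1+\Lambda)\|E-V\|_2$. This proves (6). ∎

Let us compare these results with amorphous ice, treating the molecules as point masses. The densities quoted in Ref. [2], read as H$_2$O values, correspond to $\rho=31.4$ nm$^{-3}$ for LDA and $39.1$ nm$^{-3}$ for HDA. The Debye wave numbers are 12.3 and 13.2 nm$^{-1}$.

The observed longitudinal branches use only $\nu\approx0.28$ and $0.05$ of the three modes per molecule. They fall under case iv) as soon as $\rho_-$ exceeds a tenth of $\rho$. If $S\le S_0$ for $q\le2\max K_\alpha$, the angular average in (3) gives $s\le S_0\nu/3$. Even for density fluctuations as strong as those of an ideal gas, $S_0=1$, lines of zero width can then carry more than 91% of $\mu_e$ over the LDA range and 98% over the HDA range.

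The ceiling lies well beyond these ranges. As $k_\alpha\to0$, all three branches can be perfectly sharp up to $k_D$ and no further. The longitudinal branch alone can reach $3^{1/3}k_D$, which is 17.7 nm$^{-1}$ in LDA and 19.1 nm$^{-1}$ in HDA. These values are close to $Q_M\approx16$ and 20 nm$^{-1}$. Schober *et al.* suggested that well-defined excitations might persist almost to $Q_M$. For lines of zero width, this is about the largest range that any force constants could give.

The second inequality in (6) shows which effect of the structure cannot be removed. Density fluctuations at $q\le2\max K_\alpha$ take weight out of the line, a form of the Umklapp scattering discussed in Refs. [2,16]. By (4) and (6), the mean weight can be brought arbitrarily close to one if and only if $\bar s=0$. When $\bar s$ is small, (5) also gives the rms width a meaning. Within a factor of two, and up to terms of order $\lambda_*\sqrt{\bar s}$, it is the change of force constants per phonon by which (12) removes the damping without moving any atom.

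To conclude, crystal-like phonons do not require crystal-like local order. Lines of exactly zero width are possible on every amorphous structure for $\nu<3$, and on none for $\nu>3$. This does not show that amorphous ice lacks local order. It shows that such order can be inferred from narrow lines only with an additional assumption about the forces.

The force constants (12) are designed, many-body ones. We have not optimized their range, and we do not claim that water realizes them. The theorems do not cover anharmonic damping, the limit $Q\to0$, or the borderline case $\nu=3$. Whether forces of strictly finite range can give exactly zero width on an arbitrary structure remains open.

**References**

[1] F. Sette, M. H. Krisch, C. Masciovecchio, G. Ruocco, and G. Monaco, Science **280**, 1550 (1998).

[2] H. Schober, M. M. Koza, A. Tölle, C. Masciovecchio, F. Sette, and F. Fujara, Phys. Rev. Lett. **85**, 4100 (2000).

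[3] M. M. Koza *et al.*, Phys. Rev. B **69**, 024204 (2004).

[4] J. Moon *et al.*, Phys. Rev. Materials **3**, 065601 (2019).

[5] G. Kapteijns, D. Richard, E. Bouchbinder, and E. Lerner, J. Chem. Phys. **154**, 081101 (2021); G. Szamel and E. Flenner, J. Chem. Phys. **156**, 144502 (2022).

[6] O. Leseur, R. Pierrat, and R. Carminati, Optica **3**, 763 (2016); J. Kim and S. Torquato, arXiv:1908.06662.

[7] S. Yuan, C. Vanoni, and S. Torquato, arXiv:2610.02501.

[8] A. Rodriguez, A. Chakrabarti, and R. A. Römer, Phys. Rev. B **86**, 085119 (2012); S. Yu, X. Piao, J. Hong, and N. Park, Nat. Commun. **6**, 8269 (2015); B. Pal and R. A. Vicencio, arXiv:2606.19436.

[9] H. J. Landau, Acta Math. **117**, 37 (1967).

[10] P.-O. Löwdin, J. Chem. Phys. **18**, 365 (1950).

[11] E. Bédos, U. Enstad, and J. T. van Velthoven, arXiv:2107.13850; R. Liu, X. Ma, and Y. Zheng, arXiv:2606.19800.

[12] M. Duerinckx and C. Shirley, arXiv:2004.12025.

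[13] D. Lenz, N. Peyerimhoff, and I. Veselić, Math. Phys. Anal. Geom. **10**, 1 (2007).

[14] M. D. Penrose, Commun. Math. Phys. **218**, 153 (2001).

[15] A. E. Holroyd, R. Pemantle, Y. Peres, and O. Schramm, Ann. Inst. H. Poincaré Probab. Statist. **45**, 266 (2009).

[16] U. Buchenau, Z. Phys. B **58**, 181 (1985).
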